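\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fdr}{\mathfrak{dr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divi}{div}

\title{\textbf{The cosmic Galois group and Feynman integrals in a fixed dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
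\maketitle

\begin{abstract}
Tapu\v{s}kovi\'c expressed the Galois conjugates of the two-dimensional sunrise integral through two- and four-dimensional amplitudes of related graphs. In the first part of this paper we extend this to all graphs and all Euclidean kinematics, with no change of dimension. The conjugates of any convergent two-dimensional motivic Feynman amplitude are linear combinations of two-dimensional amplitudes of subdivisions of the same graph. The same holds in every even dimension once polynomial numerators in the loop momenta are allowed. This includes massless graphs and the periods of $\phi^4$ theory. In the second part we show that the numerators cannot be dropped in any even dimension $d\geq4$, even for generic masses and with the help of subquotient graphs. The obstruction is a Calabi--Yau variety which does not depend on the masses.
\end{abstract}

\section{Introduction}

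\subsection{Feynman integrals}
Let $G$ be a connected Feynman graph with $N$ edges and $h$ loops. Its edges have masses $m_e\geq0$, and its legs carry Euclidean momenta $q_i$ with sum zero. The kinematics are not assumed generic unless we say so. We fix a field $k\subset\RR$ containing all $m_e^2$ and $q_i\cdot q_j$. Put
$$
\Psi=\sum_T\prod_{e\notin T}\alpha_e,\qquad
\Phi=\sum_{T_1\cup T_2}(q^{T_1})^2\prod_{e\notin T_1\cup T_2}\alpha_e,\qquad
\Xi=\Phi+\Big(\sum_em_e^2\alpha_e\Big)\Psi,
$$
where the sums run over spanning trees and spanning 2-trees, and $q^{T_1}$ is the momentum entering $T_1$. The function $f=\Xi/\Psi$ is homogeneous of degree one. Let $\iota$ be contraction with the Euler vector field, let $\dd\alpha=\dd\alpha_1\wedge\dots\wedge\dd\alpha_N$, and let $\Omega=\iota\,\dd\alpha$. For an even $d>0$ and $\mu\in\ZZ_{\geq0}^N$ define
\begin{equation}\label{forms}
\omega_{\mu,d}=\frac{\alpha^\mu\,\Omega}{\Psi^{d/2}f^{\,j}},\qquad j=j(\mu,d)=N+|\mu|-hd/2 .
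\end{equation}
Let $\sigma\subset\Pp^{N-1}(\RR)$ be the open coordinate simplex, oriented by $\Omega$. We call $\omega_{\mu,d}$ \emph{convergent} if the left side of
\begin{equation}\label{schwinger}
\int_{\RR_{>0}^N}\alpha^\mu\Psi^{-d/2}e^{-f}\dd\alpha=\Gamma(j)\int_\sigma\omega_{\mu,d}
\end{equation}
is finite. Equivalently, $\Xi\neq0$, $j>0$, and the integral on the right is finite. The Feynman amplitude of $G$ in dimension $d$ is $I_{G,d}=\int_\sigma\omega_{0,d}$.

\subsection{The motivic Galois coaction}
We work in the Tannakian category $\mathcal H(k)$ of Betti and de Rham realisations over $k\subset\CC$, with its $k$-algebras $\mathcal P^\fm$ and $\mathcal P^\fdr$ of motivic and de Rham periods \cite{Br2}. The passage to families over a space of kinematics is explained in Appendix \ref{families}. The coaction is
\begin{equation}\label{coaction}
\Delta[M,\gamma,\omega]^\fm=\sum_i[M,\gamma,e_i]^\fm\otimes[M,e_i^\vee,\omega]^\fdr,
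\end{equation}
where $\{e_i\}$ is a basis of $M_\dR$. A subspace $L\subset\mathcal P^\fm$ is \emph{stable} if $\Delta L\subset L\otimes_k\mathcal P^\fdr$. The \emph{conjugates} of a motivic period are the elements of the smallest stable subspace containing it.

For generic kinematics Brown \cite{Br1}, extending \cite{BEK}, lifted a convergent $I_{G,d}$ to a motivic period $I^\fm_{G,d}$ of the graph motive $mot_G$. We recall in \S\ref{lifts} a definition which agrees with his and applies to all kinematics. By \eqref{coaction} the conjugates of $I^\fm_{G,d}$ are motivic periods of $mot_G$. The problem is to decide whether they are again Feynman integrals.

\subsection{Subdivision of edges}
Let $G_\mu$ be obtained from $G$ by replacing each edge $e$ with a path of $\mu_e+1$ edges of mass $m_e$. This raises the corresponding propagator to the power $\mu_e+1$. For the sunrise graph with generic kinematics, Tapu\v{s}kovi\'c \cite[\S1.4.1]{T2} wrote $\Delta I^\fm_{G,2}$ as a sum of six terms. Their motivic factors are the amplitudes of $G$ and one subdivision in $d=2$, and of three subdivisions and a subgraph in $d=4$. Formulae for one-loop graphs are due to Tapu\v{s}kovi\'c \cite{T1} and, for any number of edges, to Mounoud \cite{Mo}, who uses quotient graphs in varying dimensions. Our first result applies to every graph and needs only one dimension.

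\begin{thm}\label{thmA}
Let $G$ be any Feynman graph for which $I_{G,2}$ converges. Then every $I_{G_\mu,2}$ converges, and the $k$-span of the $I^\fm_{G_\mu,2}$ is finite-dimensional and stable. More precisely, there is an object $M_G$ whose de Rham realisation has a basis of the form $e_i=[\omega_{\mu_i,2}]/\mu_i!$, and
$$
\Delta I^\fm_{G,2}=\sum_i I^\fm_{G_{\mu_i},2}\otimes\big[M_G,e_i^\vee,[\omega_{0,2}]\big]^\fdr .
$$
If $\Phi+t\Psi$ is irreducible in $k[\alpha,t]$, one can take $M_G=H^{N-1}(Y,Z)$, where
$$
Y=\{\Xi=\Psi\}\subset\Aa^N,\qquad Z=Y\cap\{\alpha_1\cdots\alpha_N\Psi=0\}.
$$
\end{thm}

The last assertion covers the sunrise and all banana graphs with $q\neq0$, for equal or unequal masses. In particular the conjugates of the sunrise can be written without four-dimensional graphs. Up to a constant, subdividing $e$ is differentiation with respect to $m_e^2$. So in two dimensions the conjugates of an amplitude are combinations of its mass derivatives.

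\subsection{Numerators}
Now let $d$ be any even dimension and let $q_i\in\RR^d$. Let $\ell_1,\dots,\ell_h$ be loop momenta, $p_e$ the momentum through $e$, and $D_e=p_e^2+m_e^2$. We assume that no $D_e$ vanishes identically. Consider the absolutely convergent integrals
\begin{equation}\label{tensor}
\int_{\RR^{dh}}\frac{P}{\prod_eD_e^{\nu_e}}\prod_{i=1}^h\frac{\dd^d\ell_i}{\pi^{d/2}},\qquad \nu_e\in\ZZ_{\geq1},\quad P\in k[\ell_i\cdot\ell_j,\ \ell_i\cdot q_j].
\end{equation}
They are the integrals with numerators attached to the subdivisions of $G$. Their motivic lifts, defined in \S\ref{momentum}, form a $k$-vector space $\mathcal T_{G,d}\subset\mathcal P^\fm$.

\begin{thm}\label{thmB}
For every $G$ and every even $d$, the space $\mathcal T_{G,d}$ is finite-dimensional and stable. If $I_{G,d}$ converges then $I^\fm_{G,d}\in\mathcal T_{G,d}$. Thus each conjugate of $I^\fm_{G,d}$ is the lift of a convergent integral \eqref{tensor} with the same graph, kinematics and dimension.
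\end{thm}

Massless edges are allowed, which gives the following.

\begin{cor}\label{primitive}
Let $G$ be a primitive log-divergent graph with $h\geq2$ loops and let $e$ be an edge. Let $G'$ be $G\setminus e$, with zero masses and a unit momentum entering and leaving at the ends of $e$. Then all conjugates of the motivic lift of $\int_\sigma\Omega/\Psi_G^2$ lie in $\mathcal T_{G',4}$, with $k=\QQ$.
\end{cor}

Panzer and Schnetz \cite{PS} conjecture that conjugates of $\phi^4$ periods are combinations of $\phi^4$ periods. The corollary does not settle this, because it allows numerators.

\subsection{Subdivisions do not suffice in higher dimensions}
One would like Theorem \ref{thmA} to hold as it stands in all even dimensions. We show that $d=2$ is the only one. For even $d\geq4$ let $\Theta_d$ consist of two vertices $v_0,v_1$ joined by $d$ paths of $d-2$ massive edges, with a leg at every vertex except $v_0$. For example $\Theta_4$ is the three-loop graph $K_{2,4}$.

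\begin{thm}\label{thmC}
Let $d\geq4$ be even and $G=\Theta_d$. Take momenta in a suitable non-empty Zariski open set of configurations in $\RR^d$, then positive masses outside a set of measure zero. Let $k$ be generated by the $m_e^2$ and $q_i\cdot q_j$. Then $I_{G,d}$ converges, and $I^\fm_{G,d}$ has a conjugate outside the $k$-span of
\begin{enumerate}[(a)]
\item the amplitudes $I^\fm_{G_\mu,d'}$, for all $\mu$ and all even $d'\leq d$, and
\item the motivic amplitudes, in all even dimensions, of subdivisions of proper subquotient graphs of $G$, with or without kinematics.
\end{enumerate}
\end{thm}

\subsection{Methods and related work}
Theorems \ref{thmA} and \ref{thmB} rest on a criterion for relative de Rham cohomology to be spanned by global forms (Lemma \ref{spanning}). In each case we construct a variety whose global forms are exactly the integrands that we allow. For Theorem \ref{thmA} this uses the theorem of Bath, Musta\c{t}\u{a} and Walther \cite{BMW} on square-free polynomials, which extends \cite{BW}. Introducing the variable $t$ is also their device. For Theorem \ref{thmB} we use the wonderful models of \cite{DP}. These were applied to Feynman integrals in position space in, for example, \cite{CM}, and the quadrics $D_e=0$ were studied motivically in \cite{BEK,Mo}.

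The criterion also shows that $(mot_G)_\dR$ is spanned by global forms when $G$ has a convergent amplitude (Proposition \ref{global}), a question raised in \cite[\S1.4]{T2}. This expresses conjugates through subdivisions in unrestricted dimensions, in the spirit of the quasi-finite bases of \cite{MPS}. We need it for Theorem \ref{thmC}.

Unlike \cite{T2}, we do not identify the de Rham factors with special functions. We also do not treat divergent integrals, for which a coaction formula is proposed in \cite{CDD}.

\part{The coaction in a fixed dimension}

\section{Motivic lifts of convergent integrals}\label{lifts}
We need to compare lifts of one integral which come from different compactifications. The arguments of this section are standard; see \cite{BB,HM}.

Let $U$ be a smooth irreducible quasi-projective $k$-variety of dimension $n$, let $\tau$ be an oriented union of connected components of $U(\RR)$, and let $\omega$ be a rational $n$-form. We freely replace $U$ by a dense open subset and restrict $\tau$ to it.

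\begin{defi}
A \emph{model} for $(\tau,\omega)$ is a smooth irreducible quasi-projective variety $X$ with a closed subset $Z$, such that $X\setminus Z$ is identified with a dense open subset of $U$, the form $\omega$ is regular on $X$, and the closure $\overline\tau\subset X(\RR)$ is compact. We then put
$$
\int^\fm_\tau\omega=\big[H^n(X,Z),[\overline\tau],[\omega]\big]^\fm .
$$
\end{defi}

Here $\overline\tau$ is a semi-algebraic chain with boundary in $Z$, and $\omega$ defines a relative class because $\dim Z<n$. All normal crossing divisors below are strict.

\begin{lemma}\label{poles}
Let $D$ be a normal crossing divisor on a smooth variety $X$ containing the zeros and poles of $\omega$. Let $\tau$ be a union of components of $(X\setminus D)(\RR)$. If $\int_\tau|\omega|<\infty$, then $\overline\tau$ does not meet the poles of $\omega$.
\end{lemma}
\begin{proof}
Near a point of $\overline\tau$ there are real coordinates in which $\tau$ contains an orthant and the coefficient of $\omega$ is a unit times a Laurent monomial. Integrability forces all exponents to be non-negative.
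\end{proof}

\begin{prop}\label{rules}
A model exists if and only if $\int_\tau|\omega|<\infty$. The motivic period $\int^\fm_\tau\omega$ is independent of the model, and has the following properties.
\begin{enumerate}[(i)]
\item It is $k$-linear in $\omega$, additive in $\tau$, and multiplicative for products.
\item If a rational map $\phi:U'\dashrightarrow U$ restricts, after shrinking, to an orientation-preserving diffeomorphism $\tau'\to\tau$, then $\int^\fm_{\tau'}\phi^*\omega=\int^\fm_\tau\omega$.
\item If $\tau$ is the standard simplex in $\Aa^n$ and $\omega$ is polynomial, then $\int^\fm_\tau\omega=\int_\tau\omega\in k$.
\end{enumerate}
\end{prop}
\begin{proof}
If a model exists the integral converges. Conversely, given finitely many integrable forms, shrink $U$ so that they have no zeros or poles. Take a smooth projective compactification with normal crossing boundary and remove the polar components. By Lemma \ref{poles} this is a common model.

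Enlarging $Z$ to $Z_1$ does not change the motivic period, as the morphism $H^n(X,Z_1)\to H^n(X,Z)$ shows. In the situation of (ii), let $(X',Z')$ and $(X,Z)$ be any models. Let $X''$ be a resolution of the closure of the graph of $\phi$ in $X'\times X$. It is proper over $X'\times X$, so $\tau'$ has compact closure in it. Hence $(X'',Z'')$ is a model for a suitable $Z''$. Enlarge $Z'$ and $Z$ to contain the images of $Z''$. The two projections are then maps of pairs which respect the forms and have degree one on the chains. This proves (ii), and the case $\phi=\mathrm{id}$ gives independence of the model.

Part (i) follows by using a common model and the K\"unneth formula. Part (iii) holds because the cohomology of $\Aa^n$ relative to the facet hyperplanes is $\QQ(0)$.
\end{proof}

We define $I^\fm_{G,d}=\int^\fm_\sigma\omega_{0,d}$. For generic kinematics the pair defining $mot_G$ is a model, so this is Brown's lift. The Symanzik polynomials of $G_\mu$ are those of $G$ evaluated at $\alpha_e=\alpha_{e,0}+\dots+\alpha_{e,\mu_e}$. As in \cite[\S3]{T2}, substitute $\alpha_{e,a}=y_{e,a}\alpha_e$, where $y_e$ runs over a simplex of volume $1/\mu_e!$. Proposition \ref{rules} gives
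\begin{equation}\label{subdivision}
I^\fm_{G_\mu,d}=\frac1{\mu!}\int^\fm_\sigma\omega_{\mu,d},\qquad \mu!=\prod_e\mu_e!\,.
\end{equation}

\section{Global differential forms}

\subsection{A spanning criterion}
The next lemma combines Deligne's twisting of logarithmic complexes (see \cite[\S2]{EV}) with Serre vanishing.

\begin{lemma}\label{spanning}
Let $X$ be smooth of dimension $n$ and projective over an affine variety. Let $E+V$ be a normal crossing divisor, where $E$ and $V$ have no common component. Suppose that there is an effective divisor $B$ supported on $E$ such that $-B$ is ample. Then the map
$$
H^0(X,\Omega^n_X(V))\longrightarrow H^n_\dR(X\setminus V,E\setminus V)
$$
is surjective.
\end{lemma}
\begin{proof}
For a divisor $A$ supported on $E+V$, consider the complex
$$K_A=\Omega_X^\bullet(\log(E+V))(-A).$$
Let $D$ be a component of $E+V$ whose coefficient $a$ in $A$ is non-zero. Choose local coordinates adapted to $E+V$, with $D=\{x_1=0\}$. Contraction with $x_1\partial/\partial x_1$ preserves $K_A$ and $K_{A+D}$. Its anticommutator with $\dd$ acts on $K_A/K_{A+D}$ as multiplication by $a$. This quotient is therefore acyclic, and $K_{A+D}\to K_A$ is a quasi-isomorphism.

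It follows that the inclusions $K_{E+bB}\subset K_E\subset K_{E-bV}$ are quasi-isomorphisms for all $b\geq0$. The union of the $K_{E-bV}$ is the direct image, under the affine inclusion $X\setminus V\to X$, of the complex of forms whose pullbacks to the components of $E$ vanish. Hence each $K_{E+bB}$ computes $H^\bullet_\dR(X\setminus V,E\setminus V)$.

For large $b$ the terms of $K_{E+bB}$ have no higher cohomology, by Serre vanishing. Its hypercohomology in degree $n$ is then a quotient of $H^0(X,\Omega^n_X(V-bB))$, which is contained in $H^0(X,\Omega^n_X(V))$.
\end{proof}

To construct $B$ we shall use the fact that a composition of blow-ups with smooth centres has an effective exceptional divisor whose negative is relatively ample.

\subsection{The graph motive}
Suppose that the kinematics are generic in Brown's sense, so that no non-empty proper partial sum of the $q_i$ vanishes. We recall the construction of \cite[\S\S5--6]{Br1}. The variety $P^G$ is an iterated blow-up of $\Pp^{N-1}$ along coordinate subspaces contained in $\{\Psi\Xi=0\}$. It is a smooth projective toric variety (see also \cite{Sch}), and we write $D$ for its toric boundary. Let $Y_G$ be the closure of the divisor of $\Psi\Xi$ on the torus. It does not meet the closure of $\sigma$, so it contains no fixed point of the torus. By definition $mot_G=H^{N-1}(P^G\setminus Y_G,D\setminus Y_G)$.

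\begin{prop}\label{global}
If $I_{G,d}$ converges for some $d$, then $(mot_G)_\dR$ is spanned by the classes of convergent forms $\omega_{\mu,d'}$, where $\mu$ and the even integer $d'$ vary.
\end{prop}
\begin{proof}
The base locus of $|Y_G|$ is closed, invariant under the torus, and without fixed points. So it is empty, and $X=P^G\setminus Y_G$ is projective over an affine space.

The function $g=\alpha_1\cdots\alpha_N\,\omega_{0,d}/\Omega$ is invertible on $X\setminus D$. The form $\Omega/(\alpha_1\cdots\alpha_N)$ has a simple pole on every component of $D$. By Lemma \ref{poles}, applied near the fixed points, $g$ vanishes on every component of $D$. Let $A$ be an ample divisor supported on $D$. For large $b$ the divisor $B=b\divi(g)-A$ is effective on $X$, and $-B$ is ample. By Lemma \ref{spanning}, $(mot_G)_\dR$ is spanned by the regular forms on $X$.

Such a form is $R\,(\Psi\Xi)^{-b}\Omega$, with $b\geq1$ and $R$ a homogeneous Laurent polynomial. The order of a Laurent polynomial along a toric divisor is the least order of its monomials. So each monomial $\alpha^\mu$ of $R$ gives a regular form on $X$. Regularity along $\alpha_e=0$ implies $\mu_e\geq0$. This form is $\omega_{\mu,4b}$, with $j=b$, and it is convergent because $X$ is a model.
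\end{proof}

\section{The coaction in two dimensions}
In this section $I_{G,2}$ converges. Put $\omega=\omega_{0,2}$ and $x_e=\alpha_e/f$, so that $\omega_{\mu,2}=x^\mu\omega$.

\subsection{An affine hypersurface}
\begin{lemma}\label{bounded}
The functions $x_e$ are bounded on $\sigma$.
\end{lemma}
\begin{proof}
If $m_e>0$ then $f\geq m_e^2\alpha_e$. Suppose that $m_e=0$. If $e$ is not a bridge, then $\Psi$ has degree one in $\alpha_e$ and $\Xi$ has degree at most one. So $f$ stays bounded as $\alpha_e\to\infty$, and $\int\Psi^{-1}e^{-f}\dd\alpha_e$ diverges, which is excluded. Thus $e$ is a bridge, carrying a fixed momentum $p_e$. Then $\Psi$ and $f-p_e^2\alpha_e$ are independent of $\alpha_e$ and non-negative. Convergence forces $p_e^2>0$.
\end{proof}

We use the following result of Bath, Musta\c{t}\u{a} and Walther.

\begin{thm}[{\cite[Theorem 1.1 and \S2]{BMW}}]\label{BMW}
Let $F\in k[y_1,\dots,y_a]$ be absolutely irreducible, of degree at most one in each variable. Then $\{F=0\}$ is normal and has rational singularities. Consequently, on a log resolution of $(\Aa^a,\{F=0\})$, the pullback of $\dd y/F$ has a simple pole along the strict transform of $\{F=0\}$ and no other pole.
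\end{thm}

The polynomial $F=\Phi+t\Psi$ is homogeneous and has degree at most one in each variable. Its absolutely irreducible factors therefore involve disjoint sets of variables. In particular they are not permuted by Galois conjugation, and can be defined over $k$. Write
$$
F=F_0F_1\cdots F_r,\qquad F_0=\Phi_0+t\Psi_0,\qquad \Psi=\Psi_0F_1\cdots F_r .
$$
Decompose $\Aa^{N+1}=\Aa_0\times\dots\times\Aa_r$ accordingly, assigning unused variables to $\Aa_0$. In $\Aa_i$ consider the union of $\{F_i=0\}$, the hyperplanes $\alpha_e=0$ and, if $i=0$, also $\{\Psi_0=0\}$. Take a log resolution of this divisor by blow-ups with smooth centres lying over it. By functoriality of resolution \cite[Chapter 3]{Ko}, it can be chosen equivariant for scaling.

Let $W\to\Aa^{N+1}$ be the product of these resolutions. The preimage of $\{F\Psi\prod_e\alpha_e=0\}$ is a normal crossing divisor. Write it as $V_0+\dots+V_r+E_W$, where $V_i$ is the strict transform of $\{F_i=0\}$. By Theorem \ref{BMW}, applied to each factor, the polar divisor of $\dd\alpha\wedge\dd t/F$ on $W$ is exactly $V_0+\dots+V_r$.

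Put $\lambda=\sum_em_e^2\alpha_e-t$, and define
\begin{align*}
Y&=\{F_0=0,\ \lambda=1\}, & X&=V_0\cap\{\lambda=1\},\\
V&=X\cap(V_1+\dots+V_r), & E&=X\cap E_W .
\end{align*}
Scaling identifies $V_0\cap\{\lambda\neq0\}$ with $\Gm\times X$, compatibly with the divisors. It also identifies $\{F_0=0,\lambda\neq0\}$ with $\Gm\times Y$. Hence $X$ is smooth and irreducible, $E+V$ has normal crossings, $Y$ is normal and affine, and $X\to Y$ is projective and birational.

On $\{F_0=0,\Psi\neq0\}$ we have $t=-\Phi/\Psi$, so $\lambda=f$. Thus
$$
X\setminus(E\cup V)=\{\alpha\in\Aa^N:\ \alpha_1\cdots\alpha_N\Psi\neq0,\ f=1\}.
$$
This maps isomorphically onto $\Pp^{N-1}\setminus\{\alpha_1\cdots\alpha_N\Psi\Xi=0\}$, and the coordinate $\alpha_e$ on $Y$ becomes the function $x_e$. Since $\lambda=1$ determines $t$, the ring $\mathcal O(Y)$ is generated by the $x_e$.

\begin{prop}\label{canonical}
The form $\omega$ has polar divisor $V$ on $X$, and $H^0(X,\Omega_X^{N-1}(V))$ is spanned by the forms $\omega_{\mu,2}$.
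\end{prop}
\begin{proof}
The residue of $\dd\alpha\wedge\dd t/F$ along $V_0$ has polar divisor $V_0\cap(V_1+\dots+V_r)$. Since $\partial F/\partial t=\Psi$, this residue is, up to sign,
$$
\frac{\dd\alpha}{\Psi}=\lambda^{N-h}\,\frac{\dd\lambda}{\lambda}\wedge\omega\qquad\text{on }\Gm\times X .
$$
This proves the first assertion, and shows that all $x^\mu\omega$ are sections of $\Omega_X^{N-1}(V)$.

The residue of $\dd\alpha\wedge\dd t/F_0$ is nowhere zero on the smooth locus of $\{F_0=0\}$. By the same computation, $F_1\cdots F_r\,\omega$ is regular and nowhere zero on the smooth locus of $Y$. If $\eta$ is a section of $\Omega_X^{N-1}(V)$, then $F_1\cdots F_r\,\eta$ is regular on $X$. So $\eta/\omega$ is regular at every smooth point of $Y$ over which $X\to Y$ is an isomorphism. As $Y$ is normal, the remaining points have codimension at least two, and $\eta/\omega\in\mathcal O(Y)$.
\end{proof}

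\subsection{Proof of Theorem \ref{thmA}}
By Lemma \ref{bounded} all $\omega_{\mu,2}$ are convergent, and $\sigma$ is bounded in $Y(\RR)$. Its closure in $X(\RR)$ is therefore compact. It avoids $V$ by Lemma \ref{poles} and Proposition \ref{canonical}. So $(X\setminus V,E\setminus V)$ is a model for all the $\omega_{\mu,2}$. Put
$$M_G=H^{N-1}(X\setminus V,E\setminus V).$$

There is an effective exceptional divisor on $W$ whose negative is ample. Its restriction to $X$ is supported on $E$. By Lemma \ref{spanning} and Proposition \ref{canonical}, the classes $[\omega_{\mu,2}]/\mu!$ span $(M_G)_\dR$. Choose a basis among them. The formula for the coaction and the stability of the span follow from \eqref{coaction} and \eqref{subdivision}.

If $F$ is irreducible, then $V$ is empty and eliminating $t$ gives $Y=\{\Xi=\Psi\}$. The proper map $X\to Y$ restricts to an isomorphism $X\setminus E\to Y\setminus Z$, and $E$ is the preimage of $Z$. Hence $M_G\cong H^{N-1}(Y,Z)$ by excision. \qed

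\section{The coaction in momentum space}\label{momentum}

\subsection{Comparison with the parametric lift}
Apply the Gram--Schmidt process, without normalising, to the $q_i$, and complete the result by an orthonormal basis of their orthogonal complement. In this basis of $\RR^d$ the $q_i$ have coordinates in $k$, and the metric is diagonal with positive entries $a_1,\dots,a_d\in k$. Let $\dd\ell$ be the coordinate volume form on the space $\Aa^{dh}$ of loop momenta, and put
$$
\varpi=\prod_{i=1}^{d/2}\int_\RR^\fm\frac{\dd w}{a_{2i-1}+a_{2i}w^2}.
$$
Each factor is a non-zero motivic period of an object of rank one, namely $H^1$ of a projective line minus two conjugate points. So $\varpi$ is invertible, and every power of it spans a stable line. Its period is $\pi^{d/2}(a_1\cdots a_d)^{-1/2}$. We define the motivic lift of \eqref{tensor} to be
$$
\varpi^{-h}\int^\fm_{\RR^{dh}}\frac{P\,\dd\ell}{\prod_eD_e^{\nu_e}} .
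$$

\begin{prop}\label{comparison}
If $I_{G,d}$ converges, then
$$\varpi^{-h}\int^\fm_{\RR^{dh}}\frac{\dd\ell}{\prod_eD_e}=\Gamma(N-hd/2)\,I^\fm_{G,d}.$$
\end{prop}
\begin{proof}
We carry out Feynman's trick using only Proposition \ref{rules}. All integrands are positive, so convergence passes through each substitution. Consider
$$
A=\int^\fm_{\sigma\times\RR^{dh}}\frac{\Omega\wedge\dd\ell}{(\sum_e\alpha_eD_e)^N}.
$$
The substitution $\alpha_e\mapsto\alpha_e/D_e$ turns it into a product:
$$
A=\int^\fm_\sigma\frac{\Omega}{(\sum_e\alpha_e)^N}\cdot\int^\fm_{\RR^{dh}}\frac{\dd\ell}{\prod_eD_e}=\frac1{(N-1)!}\int^\fm_{\RR^{dh}}\frac{\dd\ell}{\prod_eD_e}.
$$
On the other hand, completing squares and applying the matrix-tree theorem gives the usual identity
$$
\sum_e\alpha_eD_e=\sum_{i=1}^hc_iu_i^2+f,\qquad c_1\cdots c_h=\Psi .
$$
Here $u_i-\ell_i$ is a combination of $\ell_{i+1},\dots,\ell_h$ and the external momenta. Its coefficients and the $c_i$ are rational functions of $\alpha$, regular for $\alpha>0$, and $c_i>0$.

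Group the coordinates of the $u_i$ into $\delta=hd/2$ consecutive pairs. A pair $(x,y)$ contributes $c_i(ax^2+a'y^2)$, where $a,a'$ are the corresponding entries of the metric. The substitution $\rho=c_i(ax^2+a'y^2)/f$, $w=y/x$ maps each of the half-planes $x>0$ and $x<0$ diffeomorphically onto $\RR_{>0}\times\RR$. Modulo the $\dd\alpha_e$ it satisfies
$$
\dd x\wedge\dd y=\frac f{2c_i}\,\frac{\dd\rho\wedge\dd w}{a+a'w^2}.
$$
Therefore
$$
A=\varpi^h\,I^\fm_{G,d}\int^\fm_{\RR_{>0}^\delta}\frac{\dd\rho_1\wedge\dots\wedge\dd\rho_\delta}{(1+\sum\rho_i)^N}.
$$
Since $N>\delta$, the map $\rho\mapsto\rho/(1+\sum\rho_i)$ turns the last factor into the integral of a polynomial over a simplex. It equals $(N-\delta-1)!/(N-1)!$.
\end{proof}

\subsection{The space of convergent forms}
For a bridge $D_e$ is constant, so we disregard bridges and assume $h\geq1$. Put $n=dh$ and $U=\Aa^n\setminus\{\prod_eD_e=0\}$. Let $\mathcal C$ be the space of regular $n$-forms on $U$ which are absolutely integrable over $\RR^n$. For each edge define a linear projection $\phi_e$ from $\Pp^n\supset\Aa^n$, and a quadric $Q_e$ in its target $\Pp_e$, by
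\begin{align*}
\phi_e&=[p_e:1]\in\Pp^d, & Q_e&=\{[p:t]:p^2+m_e^2t^2=0\} && \text{if }m_e>0,\\
\phi_e&=[p_e]\in\Pp^{d-1}, & Q_e&=\{[p]:p^2=0\} && \text{if }m_e=0.
\end{align*}
The quadrics $Q_e$ have no real points.

Consider the arrangement formed by the centres of the $\phi_e$ and the hyperplane at infinity. Let $\overline X$ be obtained from $\Pp^n$ by blowing up all its intersections in order of increasing dimension \cite{DP}. Then $\overline X$ is smooth and projective, and each $\phi_e$ is a morphism on it. The preimage of the arrangement is a normal crossing divisor $\overline E$, whose components are $k$-rational. Put
$$
X=\overline X\setminus\bigcup_e\phi_e^{-1}(Q_e),\qquad E=\overline E\cap X .
$$
Then $X\setminus E=U$, and $X(\RR)=\overline X(\RR)$ is compact. Moreover
$$
\phi=(\phi_e):X\longrightarrow\prod_e(\Pp_e\setminus Q_e)
$$
is a projective morphism to an affine variety.

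\begin{lemma}\label{finite}
We have $\mathcal C=H^0(X,\Omega^n_X)$. If $\mathcal C\neq0$, then $\dim\phi(X)=n$.
\end{lemma}
\begin{proof}
Regular forms on $X$ are integrable because $X(\RR)$ is compact. Every component of $E$ has a Zariski dense set of real points. A form with a pole along a component is not integrable near a general such point. This proves the first claim.

The fibres of $\phi|_U$ are open subsets of affine linear spaces. So a general geometric fibre $X_y$ of $X\to\phi(X)$ is a smooth projective rational variety with trivial normal bundle. The restriction of $\Omega^n_X$ to $X_y$ is its canonical bundle, which has no non-zero section if $\dim X_y>0$. In that case every element of $\mathcal C$ vanishes on the general fibre, and so is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
We may assume $\mathcal C\neq0$. Let $H$ be an effective ample divisor on $X$. By Lemma \ref{finite}, $\phi(H)$ is a proper closed subset of the affine variety $\phi(X)$. So there is a non-zero regular function $g$ on $X$ vanishing on $H$. After replacing $g$ by a power, $B_0=\divi(g)-H$ is effective, and $-B_0$ is ample.

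Let $\pi:X'\to X$ be a composition of blow-ups with smooth centres over $E\cup B_0$ such that $E'=\pi^{-1}(E\cup B_0)$ has normal crossings. Let $B_1$ be an effective exceptional divisor with $-B_1$ relatively ample. For large $b$, the divisor $B=b\pi^*B_0+B_1$ satisfies the hypothesis of Lemma \ref{spanning}, with $V$ empty. Since $H^0(X',\Omega^n_{X'})=H^0(X,\Omega^n_X)=\mathcal C$, the map $\mathcal C\to H^n_\dR(X',E')$ is onto. The pair $(X',E')$ is a model for every form in $\mathcal C$. By \eqref{coaction}, the image of
$$
J:\mathcal C\to\mathcal P^\fm,\qquad \eta\mapsto\varpi^{-h}\int^\fm_{\RR^n}\eta
$$
is finite-dimensional and stable.

It remains to reduce to numerators which are polynomials in scalar products. Let $O$ be the orthogonal group of the orthogonal complement of the $q_i$. It fixes every $D_e$, and we let it act on forms $P\,\dd\ell/\prod D_e^{\nu_e}$ through $P$. The group $O(k)$ preserves $\mathcal C$, and leaves $J$ invariant by Proposition \ref{rules}(ii). As $O(k)$ is Zariski dense in the reductive group $O$, we get $J(\mathcal C)=J(\mathcal C^O)$. By the first fundamental theorem of invariant theory, the invariant numerators are the polynomials in $\ell_i\cdot\ell_j$ and $\ell_i\cdot q_j$. Hence $J(\mathcal C)=\mathcal T_{G,d}$. Proposition \ref{comparison} gives the remaining assertion. \qed

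\begin{proof}[Proof of Corollary \ref{primitive}]
We have $\Psi_G=\alpha_e\Psi_{G'}+\Xi_{G'}$. The substitution $\alpha_e=t\,\Xi_{G'}/\Psi_{G'}$ and Proposition \ref{rules} give
$$
\int^\fm_\sigma\frac{\Omega_G}{\Psi_G^2}=\int^\fm_{\RR_{>0}}\frac{\dd t}{(1+t)^2}\cdot\int^\fm_{\sigma'}\frac{\Omega_{G'}}{\Psi_{G'}\Xi_{G'}}=I^\fm_{G',4},
$$
where $\sigma'$ is the simplex of $G'$. Now apply Theorem \ref{thmB}.
\end{proof}

\part{The obstruction in dimensions $d\geq4$}

\section{The graphs $\Theta_d$}
From now on $d\geq4$ is even, $G=\Theta_d$ and $\omega=\omega_{0,d}$. Put
$$U_0=\Pp^{N-1}\setminus\{\Psi\Xi=0\}.$$
We construct a residue map on the cohomology of $U_0$ which kills the integrands of all proper subdivisions, and show that the residue of $\omega$ is not proportional to its complex conjugate.

\subsection{The Symanzik polynomials}
Label the edges of the $i$th path by $(i,a)$, with $0\leq a\leq d-3$, starting at $v_0$. The edge $(i,a)$ carries momentum $\ell_i+b_{ia}$, where $\ell_1+\dots+\ell_d=0$ and $b_{i0}=0$. The vectors $b_{ia}\in\RR^d$ with $a\geq1$ are free coordinates for the external momenta. With $r=d(d-3)$ we have
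$$N=d+r,\qquad h=d-1,\qquad j(0,d)=r/2.$$

In momentum space the amplitude is the value at $0$ of a convolution of $d$ bounded functions on $\RR^d$, each decaying like $|\ell|^{-2(d-2)}$. These lie in $L^{d/(d-1)}$, so $I_{G,d}$ converges by Young's inequality.

We use the linear coordinates $s_i=\sum_a\alpha_{ia}$ and $y_{ia}=\alpha_{ia}$ for $a\geq1$. Put $u_i=1/s_i$, $u_+=\sum u_i$ and $Y_i=\sum_ay_{ia}b_{ia}$. Then
$$
\sum_e\alpha_eD_e=\sum_i(s_i\ell_i^2+2\ell_i\cdot Y_i)+\lambda,\qquad \lambda=\sum_{i,a}(m_{ia}^2+b_{ia}^2)\alpha_{ia}.
$$
For positive $\alpha$, the minimum of this expression over $\sum\ell_i=0$ is $f$. It is attained at $\ell_i=u_i(\xi-Y_i)$ with $\xi=\sum u_iY_i/u_+$. Hence
\begin{equation}\label{fQ}
\Psi=s_1\cdots s_d\,u_+,\qquad f=\lambda-Q_s(y),\qquad Q_s(y)=\min_\xi\sum_iu_i(Y_i-\xi)^2 .
\end{equation}
The quadratic form $Q_s$ in $y$ has coefficients rational in $s$, of degree $-1$. It does not involve the masses.

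Assume that for each $i$ the $d-3$ vectors $b_{ia}$ are independent. Let $g$ be the product of their $d$ Gram determinants, and $\pi_i$ the orthogonal projection onto the three-dimensional orthogonal complement of the $b_{ia}$. Compute the determinant of the form $\sum u_i(Y_i-\xi)^2$ in $(y,\xi)$ in two ways, by eliminating $\xi$ and by eliminating $y$. This gives
\begin{equation}\label{det}
u_+^d\det Q_s=g\,(u_1\cdots u_d)^{d-3}\det\Big(\sum_iu_i\pi_i\Big).
\end{equation}
Write $\Omega_s,\Omega_u,\Omega_y$ for the analogues of $\Omega$ in these variables. Since $\Omega_s=\pm(u_1\cdots u_d)^{-2}\Omega_u$, equation \eqref{det} gives
\begin{equation}\label{theta}
\theta:=\frac{\Omega_s}{\Psi^{d/2}\sqrt{\det Q_s}}=\pm\frac{\Omega_u}{\sqrt{gR}},\qquad R=u_1\cdots u_d\det\Big(\sum_iu_i\pi_i\Big).
\end{equation}
The polynomial $R$ has degree $2d$, so the double cover of $\Pp^{d-1}$ branched along $R=0$ has trivial canonical class. The next lemma controls its singularities.

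\begin{lemma}\label{klt}
For $(b_{ia})$ in a non-empty Zariski open set, the form $\theta$ is square-integrable over $\Pp^{d-1}(\CC)$.
\end{lemma}
\begin{proof}
The claim is that $\{R=0\}\subset\Pp^{d-1}$ has log canonical threshold greater than $1/2$. This is a Zariski open condition on $R$ \cite[\S9.5.D]{La}, so one example suffices. Let the $b_{ia}$ be the standard basis vectors other than those with indices $i,i+1,i+3$ modulo $d$. Then
$$
R=\prod_iu_i\prod_iw_i,\qquad w_i=u_i+u_{i-1}+u_{i-3}.
$$
The threshold of a hyperplane arrangement is the minimum, over its non-empty intersections, of codimension divided by multiplicity \cite{Mu}. So we must show that a space of linear forms of dimension $c$, with $0<c<d$, contains fewer than $2c$ of these $2d$ forms.

The $w_i$ form a basis, since $1+\zeta+\zeta^3\neq0$ when $|\zeta|=1$. A space containing $2c$ of the forms would therefore be spanned both by $\{u_i\}_{i\in I}$ and by $\{w_i\}_{i\in I'}$, with $|I|=|I'|=c$. Then $I'\subset I$ and $I'-1\subset I$, so $I'=I'-1$. This is impossible for a non-empty proper subset of $\ZZ/d$.
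\end{proof}

We fix real momenta in this open set which are also generic in Brown's sense.

\subsection{A residue which does not depend on the masses}
Blow up $\Pp^{N-1}$ along $s_1=\dots=s_d=0$. The exceptional divisor is $\Pp^{d-1}\times\Pp^{r-1}$. Let $E^\circ$ be its open subset where $s_1\cdots s_d\,\Psi\neq0$ and $Q_s(y)\neq0$. Then $U_0\cup E^\circ$ is open in the blow-up, and we have a residue map
$$
\res:H^{N-1}(U_0;\CC)\longrightarrow H^{N-2}(E^\circ;\CC).
$$
It commutes up to sign with complex conjugation of coefficients, which we denote by a bar.

\begin{prop}\label{residue}
\begin{enumerate}[(i)]
\item If $d'\leq d$ and $(\mu,d')\neq(0,d)$, then $\res[\omega_{\mu,d'}]=0$.
\item The classes $\res[\omega]$ and $\overline{\res[\omega]}$ are linearly independent over $\CC$.
\end{enumerate}
\end{prop}
\begin{proof}
Replace $s$ by $\varepsilon s$, and normalise one $s_i$ and one $y_{ia}$ to $1$. Then $\varepsilon$ is a local equation for $E^\circ$, and by \eqref{fQ} we have $f=\varepsilon^{-1}(\varepsilon\lambda-Q_s(y))$. The order of $\omega=\Psi^{-d/2}f^{-r/2}\Omega$ along $E^\circ$ is
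$$
-\frac{d(d-1)}2+\frac{d(d-3)}2+(d-1)=-1,
$$
and its residue is $\pm\Psi^{-d/2}Q_s(y)^{-r/2}\,\Omega_s\wedge\Omega_y$. The functions $x_e=\alpha_e/f$ vanish on $E^\circ$, and
$$\omega_{\mu,d'}=x^\mu\,\Psi(x)^{(d-d')/2}\,\omega.$$
So the forms in (i) have no pole along $E^\circ$, which proves (i).

Choose a smooth irreducible complex variety $C$, finite over a dense open subset of $\Pp^{d-1}$, over which a linear substitution $y\mapsto\tilde y$ turns $Q_s$ into $\sum\tilde y_a^2$. After shrinking $C$ we get a morphism
$$
C\times\Big(\Pp^{r-1}\setminus\Big\{\sum\tilde y_a^2=0\Big\}\Big)\longrightarrow E^\circ .
$$
The residue pulls back to $\pm\theta\wedge\kappa$, where $\theta$ is given by \eqref{theta} and $\kappa=\Omega_{\tilde y}/(\sum\tilde y_a^2)^{r/2}$. Since $r$ is even, $\Pp^{r-1}(\RR)$ is orientable. The integral of $\kappa$ over it is non-zero, so $[\kappa]\neq0$.

By Lemma \ref{klt}, $\theta$ is square-integrable on $C$. It therefore extends to a non-zero holomorphic form on a smooth projective compactification $\widehat C$. The kernel of $H^{d-1}(\widehat C)\to H^{d-1}(C)$ is the sum of Gysin images from the boundary, so it is a Hodge substructure with no part of type $(d-1,0)$ or $(0,d-1)$. Hence $[\theta]$ and $\overline{[\theta]}$ are independent on $C$. Part (ii) follows from the K\"unneth formula.
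\end{proof}

\subsection{Linear relations between amplitudes}
We must now pass from relations between periods to relations in cohomology. Let $k_0$ be the field generated by the $q_i\cdot q_j$, let $z_e=m_e^2$, and let $k=k_0(z)$.

Consider all the finite amplitudes, in all even dimensions, of subdivisions of $G$ and of its subquotients. There are countably many. For $z$ in a compact subset of $\{\operatorname{Re}z_e>0\}$, the absolute value of each integrand is comparable to its value at a fixed positive $z$. So convergence does not depend on $z\in\RR_{>0}^N$, and each amplitude is an analytic function there. The zero set of a non-zero analytic function has measure zero. We choose $z$ outside the zero sets of all non-zero $k_0[z]$-linear combinations of these functions.

\begin{lemma}\label{laplace}
Let $\omega_i=\omega_{\mu_i,d_i}$ be finitely many convergent forms and let $c_i\in k$. Suppose that $\sum c_i\int_\sigma\omega_i$ is a $k$-linear combination of periods of amplitudes of type (b) in Theorem \ref{thmC}. Then $\sum c_i\omega_i$ is exact on $U_0$.
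\end{lemma}
\begin{proof}
Clear denominators, so that all coefficients are polynomials in $z$. By the choice of $z$, the relation holds identically on $\RR_{>0}^N$. Each amplitude of type (b) is independent of some $z_e$. So a power of $\prod_e\partial/\partial z_e$ kills $\sum c_i(z)\int_\sigma\omega_i$.

Put $g_i=\alpha^{\mu_i}\Psi^{-d_i/2}/\Gamma(j(\mu_i,d_i))$. Let $\varphi_i$ be the function $g_ie^{-\Phi/\Psi}$ on $\RR_{>0}^N$, extended by zero. By \eqref{schwinger}, $\varphi_ie^{-z\cdot\alpha}$ is integrable for all positive $z$, and $\sum c_i(z)\int_\sigma\omega_i$ is the Laplace transform of the distribution $T=\sum c_i(\partial_\alpha)\varphi_i$. By injectivity of the Laplace transform, a power of $\prod_e\alpha_e$ kills $T$. So $T$ vanishes on the open orthant, where we obtain
$$
\sum_ic_i(z+\partial_\alpha)\big(g_ie^{-f}\big)=0 .
$$
Thus $\sum c_i(z)g_ie^{-f}$ is a sum of partial derivatives of elements of $k[\alpha,\Psi^{-1}]e^{-f}$. In other words
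\begin{equation}\label{ibp}
\eta:=\sum_ic_ig_i\,\dd\alpha=\dd\beta-\dd f\wedge\beta
\end{equation}
for a regular $(N-1)$-form $\beta$ on $\Aa^N\setminus\{\Psi=0\}$.

Write $\beta=\sum\beta_j$ as a sum of homogeneous forms, where $\dd\alpha_e$ has degree one. All components of $\eta$ have positive degree. So if the lowest component $\beta_j$ has $j\leq0$, it is closed. Since $\Psi$ depends only on $s$, the variety $\Aa^N\setminus\{\Psi=0\}$ is the product of $\Aa^r$ with an affine variety of dimension $d<N-1$. It has no cohomology in degree $N-1$. Hence $\beta_j=\dd\gamma$ with $\gamma$ homogeneous of degree $j$. Subtracting $\dd\gamma-\dd f\wedge\gamma$ from $\beta$ preserves \eqref{ibp} and raises the lowest degree. We may thus assume that all components of $\beta$ have positive degree.

For a form $\chi$ which is homogeneous of degree $j>0$, put $\Lambda(\chi)=\Gamma(j)f^{-j}\iota\chi$, and extend $\Lambda$ linearly. The form $\Lambda(\chi)$ descends to $U_0$. From $\iota\,\dd\chi+\dd\,\iota\chi=j\chi$ and $\iota\,\dd f=f$ we get
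$$
\Lambda(\dd\chi-\dd f\wedge\chi)=-\Gamma(j)f^{-j}\dd\,\iota\chi+\Gamma(j+1)f^{-j-1}\dd f\wedge\iota\chi=-\dd\Lambda(\chi).
$$
Applying $\Lambda$ to \eqref{ibp} gives $\sum c_i\omega_i=-\dd\Lambda(\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Since $U_0$ is open in $P^G\setminus Y_G$, there is a restriction map $mot_G\to H^{N-1}(U_0)$. We also write $\res$ for its composition with the residue. Let $\mathcal W\subset(mot_G)_\dR$ be the subcomodule generated by $[\omega]$. The conjugates of $I^\fm_{G,d}$ are the motivic periods $[mot_G,[\overline\sigma],w]^\fm$ with $w\in\mathcal W$.

Suppose that they all lie in the span of the amplitudes (a) and (b). By Proposition \ref{global}, each $w\in\mathcal W$ is a combination of classes of convergent forms \eqref{forms}. Take periods and apply Lemma \ref{laplace}. We find that on $U_0$ the class $w$ equals a combination of the $[\omega_{\mu,d'}]$ with $d'\leq d$. Proposition \ref{residue}(i) then gives
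\begin{equation}\label{line}
\res(\mathcal W\otimes_k\CC)\subset\CC\res[\omega].
\end{equation}

For an object $M$ of $\mathcal H(k)$, the space $M_\dR\otimes_k\CC\cong M_{\mathrm B}\otimes_\QQ\CC$ has two complex conjugations, because $k\subset\RR$. Their composition is $\CC$-linear, functorial, and compatible with tensor products. It is therefore a complex point of the de Rham Galois group (the one which defines single-valued periods in \cite{Br2}), and it preserves $\mathcal W\otimes_k\CC$. The de Rham conjugation fixes $[\omega]$, so the Betti conjugate $\overline{[\omega]}$ lies in $\mathcal W\otimes_k\CC$. By \eqref{line}, $\overline{\res[\omega]}$ is a multiple of $\res[\omega]$. This contradicts Proposition \ref{residue}(ii). \qed

\appendix
\section{Families of periods}\label{families}
Let $S$ be a smooth irreducible $\QQ$-variety parametrising kinematics, for example with independent masses or with equal masses. Choose a real point $t_0$ with Euclidean kinematics which lies on no proper subvariety defined over $\QQ$. It identifies the function field $k_S$ with a subfield $k\subset\RR$.

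Each identity furnished by Theorems \ref{thmA} and \ref{thmB} comes from finitely many maps of pairs, K\"unneth and boundary morphisms, equalities of de Rham classes over $k$, and equalities of Betti classes at $t_0$. The algebraic data spread out over a dense open subset of $S$. After shrinking it, the cohomology groups define objects of the category $\mathcal H(S)$ of \cite[\S7]{Br2}, and the Betti classes extend uniquely to flat sections near $t_0$. So both theorems hold for families, with coefficients in $k_S$, which is the setting of \cite{T2}. Conversely, an identity over $S$ restricts to almost every real fibre, so Theorem \ref{thmC} also rules out such an identity for the family $\Theta_d$.

\end{document}
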